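\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cat}{\mathbf{C}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title{A Complete Family of Cat Maps with the Fewest Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Parametric cat maps are compared by the number of maps they generate and by their period lengths. The 3D family of Wu, Agaian and Noonan reaches less than a fraction $72/N^2$ of the cat maps modulo $N$. We give one explicit polynomial matrix with nine free parameters that reaches every 3D cat map modulo every $N$, and we prove that eight parameters cannot do so. In dimension $n$ the least possible number of parameters is exactly $n^2$. The construction can also be confined to prescribed sets of maps at finitely many primes. This yields a nine-parameter family whose members modulo each power of these primes are exactly the 3D cat maps of longest period. For the moduli tested by Wu \emph{et al.}, its periods are optimal and are about 3 to 10 times their reported averages.
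\end{abstract}

\section{Introduction}
Arnold's cat map and its relatives are standard tools for scrambling images and generating pseudorandom sequences. After discretization, an $n$-dimensional cat map is the permutation
\begin{equation}
\mathbf{v}\longmapsto \cat\,\mathbf{v} \bmod N,\qquad \det\cat=1,
\end{equation}
of $(\Z/N)^n$. As in \cite{WAN}, the determinant is the only constraint, so the cat maps modulo $N$ form the group $\SL_n(\Z/N)$. Applications need a formula that turns an arbitrary key into such a matrix. We therefore define a \emph{family with $m$ parameters} to be a matrix $F\in\SL_n(\Z[x_1,\dots,x_m])$. We call it \emph{complete} if the map $F:(\Z/N)^m\to\SL_n(\Z/N)$ is onto for every $N\ge2$.

Wu, Agaian and Noonan \cite{WAN} designed 3D families with more independent parameters and longer averaged periods than their predecessors. Two questions remain: 1) how many parameters are needed to reach all cat maps; and 2) whether a family can consist of all the maps of longest period and no others.

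This paper answers the first question in every dimension $n\ge2$: \emph{the least number of parameters of a complete family is $n^2$}. For $n=3$ we give a closed formula and an algorithm that inverts it. The second question is answered affirmatively in 3D for every prime-power modulus and for many composite ones. Section II reviews earlier constructions. Section III presents the new families and proves that they are minimal. Section IV treats period lengths, and Section V concludes.

\section{Existing Cat Map Families}
The 3D families of Lian \emph{et al.}, Liu \emph{et al.} and Pan \emph{et al.}, reviewed in \cite{WAN}, have four parameters. That of Chen \emph{et al.} \cite{Chen} has six. In 2012, Wu \emph{et al.} \cite{WAN} gave 36 spatial configurations with six element parameters each, and hence at most $36N^6$ maps. In comparison,
\begin{equation}\label{eq.count}
|\SL_3(\Z/N)|=N^8\prod_{p\mid N}(1-p^{-2})(1-p^{-3})>\frac{N^8}{\zeta(2)\zeta(3)}>\frac{N^8}{2}.
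\end{equation}
They also suggested multiplying configurations, at a cost of six parameters per factor. Later generators work in $n$ dimensions by Laplace expansion \cite{WHZ} or control the Lyapunov exponents \cite{Hua}. To our knowledge, neither was shown to reach all cat maps. Periods have been analyzed in detail mainly in 2D \cite{DF,CWLX,Li}.

Complete families are available from algebra. Over a ring of stable rank one, such as $\Z/N$, every matrix of determinant 1 is a product of four alternately upper and lower unitriangular matrices \cite{DV,VSS}. This uses $2n(n-1)$ parameters. The usual stable-rank elimination is somewhat cheaper. It passes from size $j$ to size $j-1$ with $3j-2$ elementary operations, and so uses $(3n^2-n-2)/2$ parameters. That is 4 for $n=2$ and 11 for $n=3$, and it is the smallest earlier count that we know. Toffoli \cite{Toffoli} and Hao \cite{Hao} gave shorter triangular factorizations over fields, but these omit some matrices or need a separate pivoting choice.

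Two further results are close to ours. Kusakabe \cite{Kus} proved that every smooth subelliptic complex variety $Y$, for example $\SL_n(\mathbb C)$, is the image of an affine space of dimension $\dim Y+1$. His extra coordinate selects among finitely many slices, a device that we also use for large primes. His theorem provides neither integer coefficients nor preimages modulo $N$. The difficulty modulo a small prime $p$ is that one coordinate offers only $p$ choices. In the other direction, Zannier \cite{Zannier} showed that a polynomial parametrization of $\SL_2(\Z)$ needs at least four parameters (see also \cite{LN}); Vaserstein \cite{Vas} found one with 46. Our lower bound extends Zannier's to all $n$ and to reductions modulo primes.

\section{A Complete Family of Cat Maps}
\subsection{Nine parameters in three dimensions}
Define
\begin{equation}
U(a,b,c)=\begin{bmatrix}1&a&b\\0&1&c\\0&0&1\end{bmatrix},\quad
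K(y,z)=\begin{bmatrix}0&-1&0\\1&0&0\\y&z&1\end{bmatrix},\quad
Q(\alpha,t)=\begin{bmatrix}1&0&0\\\alpha&1&0\\t^2&t&1\end{bmatrix}.
\end{equation}
The new family has the parameters $t,y,z,x_1,\dots,x_6$ and is given by
\begin{equation}\label{eq.main}
\cat^{3D}_{\rm all}=Q(\alpha,t)^{-1}\,U(x_1,x_2,x_3)\,K(y,z)\,U(x_4,x_5,x_6),
\end{equation}
where
\begin{equation}\label{eq.alpha}
\alpha=(1+s^2)t+2(1-r^2),\qquad r=x_1+x_2y,\qquad s=1+x_3y+(x_1x_3-x_2)z .
\end{equation}
Each factor is an integer polynomial matrix of determinant 1. The quantities $r$ and $s$ are the $(1,1)$ entry of $\cat^{3D}_{\rm all}$ and the $(3,3)$ entry of its inverse. They can thus be read from a target matrix before any parameter is known.

\begin{theorem}\label{thm.3d}
The family $\cat^{3D}_{\rm all}$ is complete.
\end{theorem}

By the Chinese remainder theorem it suffices to treat $N=p^e$ with $p$ prime. Let $A\in\SL_3(\Z/p^e)$ have first column $(a_1,a_2,a_3)^T$, and let $A^{-1}$ have last row $(l_1,l_2,l_3)$. Both vectors are nonzero modulo $p$. Put $c=2(1-a_1^2)$ and $\alpha(t)=(1+l_3^2)t+c$, and define
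\begin{equation}\label{eq.polys}
\begin{aligned}
f(t)&=a_1t^2+a_2t+a_3,& g(t)&=a_2+a_1\alpha(t),\\
h(t)&=l_1-l_2\alpha(t)+l_3(l_3^2t^2+ct),\qquad& k(t)&=l_2-l_3t .
\end{aligned}
\end{equation}
The matrix $G=Q(\alpha(t),t)A$ has first column $(a_1,g,f)^T$, and $G^{-1}$ has last row $(h,k,l_3)$. Hence, identically in $t$,
\begin{equation}\label{eq.orth}
a_1h+gk+l_3f=0 .
\end{equation}
Call $\tau\in\F_p$ \emph{admissible} if, modulo $p$, we have $h(\tau)\ne0$ and one of the following:
\begin{itemize}
\item[(a)] $f(\tau)\neq0$;
\item[(b)] $f(\tau)=0$, $g(\tau)=1$ and $(f'(\tau),g'(\tau))\ne(0,0)$.
\end{itemize}
Algorithm 1 recovers the parameters from an admissible value.

\begin{algorithm}
\caption{\textbf{Parameter Recovery for $\cat^{3D}_{\rm all}$}}
\begin{algorithmic}
\REQUIRE $A\in\SL_3(\Z/p^e)$
\ENSURE parameters in $\Z/p^e$ with $\cat^{3D}_{\rm all}=A$
\STATE 1. Form the polynomials in Eq. \eqref{eq.polys} and find an admissible $\tau$ among the residues of $0,1,2,3,4$.
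\STATE 2. In case (a), take any $t\equiv\tau \pmod p$ and set $x_3=(g(t)-1)/f(t)$. In case (b), choose $x_3\in\{0,1\}$ with $g'(\tau)\not\equiv x_3f'(\tau)\pmod p$, and lift $\tau$ to a root $t$ of $g-1-x_3f$ by Hensel's lemma.
\STATE 3. Set $y=f(t)$, $z=h(t)$, $x_1=-(k(t)+y)/z$ and $x_2=x_1x_3+(g(t)-l_3)/z$.
\STATE 4. Read $x_4,x_5,x_6$ from $U(x_4,x_5,x_6)=\big(U(x_1,x_2,x_3)K(y,z)\big)^{-1}Q(\alpha(t),t)A$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem.adm}
Step 1 always finds an admissible value.
\end{lemma}
\begin{IEEEproof}
We work in $\F_p$. The polynomial $f$ is nonzero. So is $h$: its $t^2$ coefficient is $l_3^3$, and if $l_3=0$ then $h=l_1-l_2(t+c)$ with $(l_1,l_2)\ne(0,0)$.

\emph{Case $p\ge5$.} The product $fh$ has at most four roots, so one of the five values is admissible by (a).

\emph{Case $p=2$.} Here $c=0$. We have $h=t^2+l_1$ if $l_3=1$, and $h=l_2t+l_1$ if $l_3=0$. In either case some $\tau$ has $h(\tau)=1$. If $f(\tau)\ne0$ we are done, so let $f(\tau)=0$. If also $g(\tau)=0$, then Eq. \eqref{eq.orth} gives $a_1=0$, and the invertible matrix $G$ has a zero column. Hence $g(\tau)=1$. Since $f'=a_2$, we have $g(\tau)=f'(\tau)+\tau g'(\tau)$, so (b) holds.

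\emph{Case $p=3$.} We may assume that $fh$ vanishes on all of $\F_3$. There are three possibilities.

First let $l_3=0$. Then $\deg h\le1$, so $h=-l_2(t-\tau_0)$ for some $\tau_0$ with $l_2\ne0$, and $f$ has the two simple roots $\tau_0\pm1$. In particular $a_1\neq0$. Eq. \eqref{eq.orth} gives $g=a_1(t-\tau_0)$. At $\tau=\tau_0+a_1$ we get $h\ne0$, $f=0$, $f'\ne0$ and $g=a_1^2=1$. Thus $\tau$ is admissible by (b).

Next let $l_3\ne0$ and $a_1=0$. Then $c=2$, $g=a_2$ and $h'=k+2l_3$. Since $\deg f\le1$, the polynomial $f$ has exactly one root $\tau_0$, we have $a_2\neq0$, and $h$ has the roots $\tau_0\pm1$. Hence $h'(\tau_0)=0$. But Eq. \eqref{eq.orth} gives $k(\tau_0)=0$, so $h'(\tau_0)=2l_3\ne0$. This possibility does not occur.

Finally let $a_1l_3\ne0$. Then $c=0$, $g=f'$ and $k=h'$, so Eq. \eqref{eq.orth} reads $a_1h+f'h'+l_3f=0$. One of $f,h$ has two distinct roots, which we write as $\tau_0\pm1$. At $\tau_0$ this polynomial is nonzero and has derivative zero, while the other polynomial vanishes. Exactly one of the three terms is then nonzero at $\tau_0$. This possibility does not occur either.
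\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm.3d}]
Step 2 is possible, because in case (b) $\tau$ is a simple root of $g-1-x_3f$ modulo $p$. In both cases $z=h(t)$ is a unit and $g(t)=1+x_3y$. Let $H=U(x_1,x_2,x_3)K(y,z)$. Direct multiplication shows that $H$ has first column $(r,1+x_3y,y)^T$ and that $H^{-1}$ has last row $(z,-y-x_1z,s)$. By Step 3 these vectors equal $(r,g,f)^T$ and $(h,k,l_3)$. In particular $s=l_3$.

The product of this row and this column is zero, so Eq. \eqref{eq.orth} gives $(r-a_1)h=0$. Thus $r=a_1$, and the $\alpha$ of Eq. \eqref{eq.alpha} equals $\alpha(t)$. Now $H$ and $G$ have the same first column, and their inverses have the same last row. Therefore $H^{-1}G$ has first column $(1,0,0)^T$ and last row $(0,0,1)$. Its determinant is 1, so it is upper unitriangular. Step 4 is thus well defined and gives $\cat^{3D}_{\rm all}=A$.
\end{IEEEproof}

As an example take $A=I$. Then $f=h=t^2$, $g=2t$ and $k=-t$. With $t=1$ the algorithm returns $y=z=1$ and $(x_1,\dots,x_6)=(0,1,1,0,-1,1)$, and indeed $U(0,1,1)K(1,1)U(0,-1,1)=Q(2,1)$. The same procedure locates any member of any earlier 3D family inside Eq. \eqref{eq.main}, modulo any $N$. Table \ref{tab.size} compares the families.

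\begin{table}[h]
\centering
\caption{Parameters and Coverage of 3D Cat Map Families}\label{tab.size}
\begin{tabular}{l|lll}
\hline\hline
\textbf{Family}&\textbf{Parameters}&\textbf{Maps modulo $N$}&\textbf{Complete}\\\hline
Lian, Liu, Pan (see \cite{WAN})&4&$\le N^4$ each&no\\
Chen \emph{et al.} \cite{Chen}&6&$\le N^6$&no\\
Wu \emph{et al.} \cite{WAN}&6, with 36 configurations&$\le36N^6$&no\\
Four unitriangular factors \cite{DV,VSS}&12&all ($>N^8/2$)&yes\\
Stable-rank elimination&11&all&yes\\
$\cat^{3D}_{\rm all}$&9 (minimum)&all&yes\\\hline\hline
\end{tabular}
\end{table}

\subsection{Extension to every dimension}
We now prove a more flexible statement, which will also control periods. Let $n\ge2$ and $d=n^2-1$, and let $\Z_p$ denote the $p$-adic integers. We use three standard facts: $\SL_n(\Z)\to\SL_n(\Z/N)$ is onto; $\SL_n$ of a local ring is generated by elementary matrices; and $|\SL_n(\F_p)|=p^d\prod_{j=2}^n(1-p^{-j})<p^d$.

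A \emph{chart at $p$} is a list of integer linear forms $\lambda_1,\dots,\lambda_d$ in the entries of an $n\times n$ matrix such that $\lambda_1,\dots,\lambda_d,\tr$ are linearly independent modulo $p$. Let $R$ be $\Z_p$ or a finite local ring with residue field $\F_p$, and let $\fm$ be its maximal ideal. A chart has the following property.
\begin{itemize}
\item[($*$)] For each $u_1,\dots,u_d\in\fm$ there is exactly one matrix $Y$ with entries in $\fm$ such that $\det(I+Y)=1$ and $\lambda_i(Y)=u_i$ for all $i$.
\end{itemize}
Indeed, the $u_i$ and $w=\tr Y$ are linear coordinates on matrices over $R$. In these coordinates $\det(I+Y)-1$ equals $w$ plus terms of degree at least two. Hensel's lemma gives a unique root $w\in\fm$.

For $B\in\SL_n(\Z)$, the \emph{full box} at $B$ is the set of all $B(I+Y)\in\SL_n(\Z_p)$ with $Y\equiv0\pmod p$. A \emph{thin box} is the part of a full box on which $\lambda_1(Y)\equiv pb\pmod{p^2}$, for some chart and some integer $b$. Membership in either kind of box depends only on the residue modulo $p^2$.

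\begin{theorem}\label{thm.gen}
Let $S$ be a finite set of primes. For $p\in S$ let $\Omega_p\subseteq\SL_n(\Z_p)$ be a nonempty union of at most $(p-1)p^d$ boxes. For $p\notin S$ let $\Omega_p=\SL_n(\Z_p)$. There is a family $F$ with $n^2$ parameters such that $F(\Z_p^{n^2})=\Omega_p$ for every prime $p$. In particular, a complete family with $n^2$ parameters exists.
\end{theorem}

Two lemmas handle the large primes. The first is a form of the Bruhat decomposition, in the spirit of \cite{Toffoli,Hao}, and the second is the classical Wronskian computation. Let $\Delta_j(G)$ be the minor of $G$ on its last $j$ rows and first $j$ columns. Put
\[
\Delta=\Delta_1\cdots\Delta_{n-1},\qquad D=\sum_{j=1}^{n-1}j(n-j)\ \ge\ n-1 .
\]

\begin{lemma}\label{lem.cell}
There is a family $W$ with $d$ parameters such that, for every $p$, the set $W(\Z_p^d)$ contains all $G\in\SL_n(\Z_p)$ for which $\Delta(G)$ is a unit.
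\end{lemma}
\begin{IEEEproof}
Fix an antidiagonal matrix $J\in\SL_{n-1}(\Z)$. For a row $y=(y_1,\dots,y_{n-1})$ put $K(y)=\left[\begin{smallmatrix}J&0\\y&1\end{smallmatrix}\right]$, so that $\Delta_j(K(y))=\pm y_j$. Let $W=UK(y)U'$, where $U$ and $U'$ are general upper unitriangular matrices. This has $n(n-1)+(n-1)=d$ parameters.

Multiplication on either side by an upper unitriangular matrix preserves every $\Delta_j$. If these minors are units, elimination from the lower left corner by such multiplications produces an antidiagonal matrix. That matrix is determined by $\Delta_1,\dots,\Delta_{n-1}$ and the determinant. Choose $y$ with $\Delta_j(K(y))=\Delta_j(G)$ for all $j$. Then $G$ and $K(y)$ reduce to the same antidiagonal matrix, so $G=UK(y)U'$ for some $U,U'$.
\end{IEEEproof}

Identify a column $(c_{n-1},\dots,c_0)^T$ with the polynomial $\phi(X)=\sum c_iX^i$. Let $T(t)\in\SL_n(\Z[t])$ be the matrix of the shift $\phi(X)\mapsto\phi(X+t)$.

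\begin{lemma}\label{lem.wr}
If $p\ge n$ and $A\in\SL_n(\F_p)$, then $\Delta(T(t)A)\in\F_p[t]$ is nonzero and has degree at most $D$.
\end{lemma}
\begin{IEEEproof}
Let $\phi_1,\dots,\phi_j$ be the first $j$ columns of $A$. Up to sign, $\Delta_j(T(t)A)$ is the determinant of the coefficients of $1,X,\dots,X^{j-1}$ in the polynomials $\phi_i(X+t)$. A change of basis in the span of the $\phi_i$ multiplies it by a nonzero constant. We may therefore take the $\phi_i$ monic, of degrees $\delta_1<\dots<\delta_j\le n-1$. The determinant then has degree at most $\delta=\sum_i\delta_i-\binom j2\le j(n-j)$. Its coefficient of $t^\delta$ is
\[
\det\left[\binom{\delta_i}{\nu}\right]_{1\le i\le j,\ 0\le\nu<j}=\frac{\prod_{i<i'}(\delta_{i'}-\delta_i)}{\prod_{\nu<j}\nu!},
\]
which is nonzero modulo $p\ge n$. Now multiply over $j$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm.gen}]
The group $\SL_n(\Z_p)$ is a union of fewer than $p^d$ full boxes. So we may enlarge $S$ to contain every prime $p\le D$. Put $M=\prod_{p\in S}p^2$, and choose $B_*\in\SL_n(\Z)$ lying in $\Omega_p$ for all $p\in S$. With parameters $t$ and $x=(x_1,\dots,x_d)$, define
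\begin{equation}
F_0(t,x)=B_*W(0)^{-1}T(Mt)^{-1}W(Mx),\qquad \eta(t)=\prod_{i=0}^D(t-iM).
\end{equation}
Note that $F_0\equiv B_*\pmod M$. We shall modify $F_0$ without changing it at the roots of $\eta$.

\emph{Construction.} For $p\in S$ consider the $(p-1)p^d$ integer points $\xi=(\xi_0,\dots,\xi_d)$ with $0\le\xi_i<p$ and $\xi_0\ne0$. Assign one of the boxes of $\Omega_p$ to each point, using every box at least once. Let $B$ and $\lambda$ be the base matrix and chart of the assigned box, with any chart for a full box. Consider the maximal ideal
\[
\fm_{p,\xi}=(p,\ t-\xi_0,\ x_1-\xi_1,\dots,x_d-\xi_d)\subset\Z[t,x].
\]
By ($*$) there is a matrix $G_{p,\xi}=B(I+Y)$ of determinant 1 over the finite local ring $\Z[t,x]/\fm_{p,\xi}^3$, with $Y\equiv0\pmod{\fm_{p,\xi}}$ and
\begin{equation}\label{eq.jet}
\lambda_i(Y)=x_i-\xi_i\quad(i\ge2),\qquad
\lambda_1(Y)=\begin{cases}x_1-\xi_1&\text{for a full box,}\\ pb+p(x_1-\xi_1)&\text{for a thin box.}\end{cases}
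\end{equation}
The ideals $\fm_{p,\xi}^3$ and $(\eta)$ are pairwise comaximal, because the $\fm_{p,\xi}$ are distinct and $\eta(\xi_0)\equiv\xi_0^{D+1}\not\equiv0\pmod p$. Write each $F_0^{-1}G_{p,\xi}$ as a product of elementary matrices over its local ring. By the Chinese remainder theorem, lift the off-diagonal entry of each factor to a polynomial that lies in all the other ideals. Let $E\in\SL_n(\Z[t,x])$ be the product of all the lifted products, and put $F=F_0E$. Then
\begin{equation}\label{eq.cong}
F\equiv F_0\pmod{\eta},\qquad F\equiv G_{p,\xi}\pmod{\fm_{p,\xi}^3}\quad\text{for all }(p,\xi).
\end{equation}

\emph{Primes $p\notin S$.} Here $p>D$, so $p\ge n$, and $M$ is a unit in $\Z_p$. Given $A\in\SL_n(\Z_p)$, put $A'=W(0)B_*^{-1}A$. The $D+1$ numbers $iM^2$ with $0\le i\le D$ are distinct modulo $p$. By Lemma \ref{lem.wr}, $\Delta(T(Mt)A')$ is a unit for some root $t=iM$ of $\eta$. By Lemma \ref{lem.cell}, $T(Mt)A'=W(Mx)$ for some $x\in\Z_p^d$. Hence $F(t,x)=F_0(t,x)=A$.

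\emph{Primes $p\in S$.} If $p\mid t$, then $p^2\mid\eta(t)$. In that case $F(t,x)\equiv B_*\pmod{p^2}$, so $F(t,x)\in\Omega_p$. Every other parameter vector has the form $\xi+pv$ with $v=(v_0,\dots,v_d)\in\Z_p^{d+1}$. This substitution sends $\fm_{p,\xi}$ into $p\Z[v]$ and $\fm_{p,\xi}^3$ into $p^3\Z[v]$. So $F(\xi+pv)=B(I+Y(v))$ with $Y(v)\equiv0\pmod p$.

Put $w_i=\lambda_i(Y)/p$, except that $w_1=(\lambda_1(Y)-pb)/p^2$ for a thin box. By ($*$), the coordinates $w_1,\dots,w_d$ identify the assigned box with $\Z_p^d$. Eqs. \eqref{eq.jet} and \eqref{eq.cong} give
\[
w_i=v_i+p\rho_i(v),\qquad \rho_i\in\Z[v],\quad 1\le i\le d .
\]
Thus $F(\xi+pv)$ lies in the box. Conversely, fix $v_0=0$ and any $w\in\Z_p^d$. The map $v\mapsto w-p\rho(v)$ is a contraction of $\Z_p^d$, and its fixed point solves these equations. So the whole box is reached, and $F(\Z_p^{n^2})=\Omega_p$.

Finally, if $\Omega_p=\SL_n(\Z_p)$ for all $p$, then $F$ is onto modulo every prime power, and hence modulo every $N$.
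\end{IEEEproof}

\subsection{Fewer parameters are impossible}
Since $|\SL_n(\Z/N)|<N^d$, counting alone does not exclude $d$ parameters. The obstruction is arithmetic.

\begin{theorem}\label{thm.low}
Let $n\ge2$. A family with fewer than $n^2$ parameters misses some element of $\SL_n(\F_p)$ for infinitely many primes $p$. Hence the least number of parameters of a complete family is exactly $n^2$.
\end{theorem}
\begin{IEEEproof}
Adding unused variables, we may assume that the family $F$ has parameters $x_1,\dots,x_d$. Let $R$ be the coordinate ring of $\SL_n$ over $\Q$. It is a normal domain, since $\SL_n$ is smooth and connected. Its fraction field $L$ is a rational function field in $d$ variables, as one sees by solving $\det=1$ for one entry. Whenever we reduce modulo $p$ below, we discard the finitely many primes at which a denominator or a specified nonzero number vanishes.

Suppose first that $\phi(F)=0$ for some nonzero $\phi\in R$. Choose $A\in\SL_n(\Q)$ with $\phi(A)\ne0$. Then $A\bmod p$ is missed for all large $p$. Otherwise substitution of $F$ embeds $R$ in $\Q[x]$, and each $x_i$ is algebraic over $L$ by transcendence degree. Three cases remain.

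\emph{Some $x_i\notin L$.} Clearing denominators in its minimal polynomial gives $\sum_{j=0}^\nu c_jX^j\in R[X]$, irreducible over $L$ of degree $\nu\ge2$, with
\begin{equation}\label{eq.min}
\sum_{j=0}^\nu c_j(F(x))\,x_i^j=0 .
\end{equation}
By Hilbert's irreducibility theorem \cite[Ch.~3]{SerreT}, there is $A\in\SL_n(\Q)$ such that $\sum c_j(A)X^j$ is irreducible over $\Q$ of degree $\nu$. An irreducible rational polynomial of degree at least two has no root modulo infinitely many primes \cite{SerreJ}. For these primes, Eq. \eqref{eq.min} shows that $A\bmod p$ is missed.

\emph{All $x_i\in L$, but some $x_i\notin R$.} A normal Noetherian domain is the intersection of its localizations at primes of height one, and these are discrete valuation rings. So $x_i$ has negative valuation at some such prime $\mathfrak p$. Thus $\psi x_i=\phi$ with $\psi\in\mathfrak p$ and $\phi\in R\setminus\mathfrak p$. By the Nullstellensatz there is a point $A$ of $\SL_n$ over a number field with $\psi(A)=0$ and $\phi(A)\ne0$. Infinitely many primes $p$ split completely in this field. Reduction at a prime above such a $p$ gives $\bar A\in\SL_n(\F_p)$ with $\psi(\bar A)=0\ne\phi(\bar A)$. The identity $\psi(F(x))x_i=\phi(F(x))$ shows that $\bar A$ is missed.

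\emph{All $x_i\in R$.} Then $F$ has a polynomial left inverse over $\Q$, so it is injective on $\F_p^d$ for large $p$. This contradicts $|\SL_n(\F_p)|<p^d$.
\end{IEEEproof}

\section{Period Results}
We return to $n=3$. Let $P_N(A)$ be the least $j\ge1$ with $A^j\equiv I\pmod N$. A complete family necessarily contains maps of short period, such as the identity. Theorem \ref{thm.gen} lets us remove all but the best maps. For a prime $p$ put $q=p^2+p+1$ and
\[
\Omega_p^{\max}=\{A\in\SL_3(\Z_p):\ P_p(A)=q,\ \ A^q\not\equiv I \pmod{p^2}\}.
\]
The period bound in the next lemma follows the classical theory of Singer cycles and of recurrences modulo prime powers \cite{Singer,Ward}. What we need in addition is the count of boxes.

\begin{lemma}\label{lem.per}
For each $e\ge1$, the largest period in $\SL_3(\Z/p^e)$ is $p^{e-1}q$, and the matrices attaining it are exactly the reductions of the elements of $\Omega_p^{\max}$. The set $\Omega_p^{\max}$ is a nonempty union of fewer than $(p-1)p^8$ thin boxes.
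\end{lemma}
\begin{IEEEproof}
\emph{Upper bound.} Consider the characteristic polynomial of $\bar A=A\bmod p$. If it is irreducible, then $\bar A$ is an element of norm 1 in the field $\F_p[\bar A]\cong\F_{p^3}$, so its order divides $q$. Multiplication by a generator of the norm-one group has order exactly $q$. If the polynomial has an irreducible quadratic factor, the order divides $p^2-1$. If it splits, the Jordan form shows that the order divides $p(p-1)$ for odd $p$, and divides 4 for $p=2$. These last three numbers are less than $q$.

For $j\ge1$, the congruence $H\equiv I\pmod{p^j}$ implies $H^p\equiv I\pmod{p^{j+1}}$. Hence $P_{p^e}(A)\le p^{e-1}q$. Equality requires $P_p(A)=q$, and for $e\ge2$ it also requires $A^q\not\equiv I\pmod{p^2}$.

\emph{Attainment.} Let $P_p(A)=q$. The field $\F_p[\bar A]$ is the centralizer of $\bar A$, and the matrix trace on it is the field trace. Its trace-zero subspace $V$ thus has dimension two. Write $A^q=I+pZ$. The residue $\bar Z$ lies in $V$, because $Z$ commutes with $A$ and $\det A^q=1$.

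Suppose that $\bar Z\ne0$. For any $Z'$ we have $(I+p^jZ')^p\equiv I+p^{j+1}Z'\pmod{p^{j+2}}$, provided that $j\ge1$ for odd $p$ and $j\ge2$ for $p=2$. For $p=2$ the first step is $A^{2q}=I+4(Z+Z^2)$. Here $\bar Z+\bar Z^2\ne0$, since $\bar Z$ lies in a field and differs from $0$ and from $I$, which has trace 1. Induction gives $P_{p^e}(A)=p^{e-1}q$ for all $e$.

\emph{Boxes.} Let $P_p(A)=q$. The lifts of $\bar A$ are the matrices $A(I+pX)$ of determinant 1, and $\bar X$ ranges over all trace-zero matrices. Expanding the $q$th power modulo $p^2$ shows that passing to such a lift replaces $\bar Z$ by $\bar Z+\pi(\bar X)$, where
\[
\pi(\bar X)=\sum_{j=0}^{q-1}\bar A^{-j}\bar X\bar A^{j}.
\]
The matrix $\pi(\bar X)$ commutes with $\bar A$ and has trace zero, so it lies in $V$. Also $\pi$ is the identity on $V$, because $q\equiv1\pmod p$. Hence $\bar A$ has a lift $B\in\SL_3(\Z)$ with $B^q\equiv I\pmod{p^2}$.

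Choose a chart in which $\lambda_1$ and $\lambda_2$ restrict, on trace-zero matrices modulo $p$, to the two coordinates of $\pi$. A matrix $B(I+Y)$ in the full box at $B$ lies in $\Omega_p^{\max}$ exactly when $\lambda_1(Y)$ or $\lambda_2(Y)$ is nonzero modulo $p^2$. This set is a union of $2(p-1)$ thin boxes, half of them taken with $\lambda_1$ and $\lambda_2$ interchanged. In particular every $\bar A$ of order $q$ lifts to $\Omega_p^{\max}$, which completes the case $e=1$.

At most $q/3$ irreducible characteristic polynomials occur, since each has three distinct roots of norm 1. Each gives one $\mathrm{GL}_3(\F_p)$-conjugacy class, of size $(p^3-p)(p^3-p^2)$. So at most $|\SL_3(\F_p)|/3<p^8/3$ matrices have order $q$, and fewer than $\frac23(p-1)p^8$ boxes suffice.
\end{IEEEproof}

\begin{theorem}\label{thm.per}
For every finite set $S$ of primes there is a nine-parameter family $\cat^{3D}_S$ with the following property. Let $N=\prod_{p\mid N}p^{e_p}$ have all its prime factors in $S$, and put $L_p=p^{e_p-1}(p^2+p+1)$. Then every choice of parameters gives
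\[
P_N(\cat^{3D}_S)=\operatorname{lcm}\{L_p:\ p\mid N\}.
\]
If the $L_p$ are pairwise coprime, in particular if $N$ is a prime power, then this is the largest period of any 3D cat map modulo $N$, and the family contains every map of that period.
\end{theorem}
\begin{IEEEproof}
By Lemma \ref{lem.per} we may apply Theorem \ref{thm.gen} with $\Omega_p=\Omega_p^{\max}$ for $p\in S$. By the Chinese remainder theorem, the members modulo $N$ are exactly the matrices of period $L_p$ modulo $p^{e_p}$ for every $p\mid N$. For any cat map $A$ we have $P_N(A)=\operatorname{lcm}_{p\mid N}P_{p^{e_p}}(A)\le\prod_{p\mid N}L_p$. When the $L_p$ are pairwise coprime, equality holds exactly when each local period equals $L_p$.
\end{IEEEproof}

For $p=2,3,5,7$ the values of $q$ are $7,13,31,57$. The coprimality condition holds for all ten moduli tested in \cite{WAN}. So the single family with $S=\{2,3,5,7\}$ is optimal for all of them, and no distribution on 3D cat maps has a longer averaged period. In Table \ref{tab.per}, the averages are the best ones reported in \cite[Table III]{WAN}. The last row is exact and comes from Theorem \ref{thm.per}.

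\begin{table}[h]
\centering
\caption{Period Lengths of 3D Cat Maps}\label{tab.per}
\begin{tabular}{l|rrrrrrrrrr}
\hline\hline
$N$&10&20&30&40&50&60&70&80&90&100\\\hline
Average in \cite{WAN}&67.2&99.2&442.6&176.7&330.4&589.0&1228.3&330.4&929.5&505.7\\
Every member of $\cat^{3D}_S$&217&434&2821&868&1085&5642&12369&1736&8463&2170\\\hline\hline
\end{tabular}
\end{table}

The interpolation in Theorem \ref{thm.gen} is effective, but it produces very large polynomials. If one conjugacy class of optimal maps is enough, Eq. \eqref{eq.main} gives a short formula. For $N=2^e$, let $A_0$ be the companion matrix of $X^3-X-1$. Then $\det A_0=1$ and $A_0^7=I+2(A_0+A_0^2)$, so $A_0\in\Omega_2^{\max}$. The family $\cat^{3D}_{\rm all}A_0(\cat^{3D}_{\rm all})^{-1}$ runs through the whole conjugacy class of $A_0$ in $\SL_3(\Z/N)$, and each member has the optimal period $7N/2$.

\section{Conclusion}
A polynomial family that reaches every $n$-dimensional cat map modulo every $N$ needs $n^2$ parameters, and $n^2$ suffice. In 3D the minimum is attained by a product of four explicit matrices. It generates more than $N^8/2$ maps, compared with at most $36N^6$ for the configurations of \cite{WAN}. Nine parameters also suffice to generate exactly the maps of longest period, for all powers of any finitely many primes and for the composite moduli described in Theorem \ref{thm.per}. These results concern key spaces and periods, and do not by themselves establish the security of a cipher. Finding formulas of low degree for $n\ge4$, and for the family $\cat^{3D}_S$, remains open.

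\end{document}
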